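\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kmn}{K_m[n]}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\ol}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{A short existence proof for cyclic cycle systems of the complete multipartite graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Burgess, Merola and Traetta on cyclic $\ell$-cycle systems of the complete multipartite graph $\Kmn$ with $2\ell\mid(m-1)n$. For every $\ell\geq4$ the construction is direct and self-contained, and all its orbits are full. We also show that the case $m=\ell=3$ must be excluded from the original statement.
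\end{abstract}

\section{Introduction}

Let $\Kmn$ be the graph on $\Z_{mn}$ in which two vertices are adjacent when they are incongruent modulo $m$; it is the complete multipartite graph with $m$ parts of size $n$. An \emph{$\ell$-cycle system} of $\Kmn$ is a set of cycles of length $\ell$ covering each edge exactly once. It is \emph{cyclic} if, up to isomorphism, it is invariant under the translations of $\Z_{mn}$. An orbit of cycles is \emph{full} if it has $mn$ members.

For $n\in\{1,2\}$, the existence of cycle systems was settled by Alspach and Gavlas~\cite{AG} and \v{S}ajna~\cite{Sajna}. Our concern is with cyclic systems in the range $2\ell\mid(m-1)n$. Here the case $n=1$ goes back to Kotzig~\cite{Kotzig} and Rosa~\cite{Rosa} for even $\ell$, and is solved for all $\ell$ in~\cite{BGL,BDF}. The case $n=2$ is treated in~\cite{BGL}, the case $n=\ell$ in~\cite{BDF,WuFu}, and the case $\ell=3$ in~\cite{WC}. The general result is due to Burgess, Merola and Traetta~\cite[Theorem~1.6]{BMT}. We prove it in the following form.

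\begin{thm}\label{main}
Suppose that $m,\ell\geq3$, $n\geq1$ and $2\ell\mid(m-1)n$. Then $\Kmn$ has a cyclic $\ell$-cycle system if and only if $(m,\ell)\neq(3,3)$ and
\begin{equation}\label{star}
m\equiv0,1\pmod4\quad\text{whenever}\quad n\equiv2\pmod4.\tag{$*$}
\end{equation}
In that case it has one in which every orbit is full.
\end{thm}

Condition \eqref{star} is equivalent to the two conditions listed in~\cite{BMT}. Indeed, if it fails, then $2\ell\mid(m-1)n$ forces either $\ell$ to be odd, or $\ell\equiv2$ and $m\equiv3\pmod4$, and these are the two cases excluded there. The exception $m=\ell=3$ does not appear in the arXiv version of~\cite{BMT}, but it is necessary, as we show in Proposition~\ref{nec}. Its smallest instance, $K_3[3]$, is already excluded in~\cite{BDF}.

The proof in~\cite{BMT} factors $\ell$ between $m-1$ and $n$, and applies a blow-up construction to a series of base families. Some of these are quoted from~\cite{BGL,BDF}, and the others need separate partitions of the differences according to the residues of $m$ and $n$. We use no factorization, blow-up or base families. When $m$ is odd, the differences fall into pairs of consecutive integers whose positions are almost additive (Lemma~\ref{additive}), and this gives one construction for all $n$ and all odd $\ell\geq5$. When $m$ is even, the maps $x\mapsto mn/2-x$ and $x\mapsto2x$ do the same job. The only result we quote is the theorem of Wang and Chang on triangles. As in~\cite{BMT}, it supplies the case $\ell=3$, and we make no other use of it.

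Several of our tools are borrowed. Paths built from alternating sums go back to~\cite{Kotzig,Rosa}. Odd cycles are formed from a triple of differences and pairs of consecutive differences in~\cite{BGL,BDF,BMT}, and our triples follow patterns familiar from Skolem sequences. Lemma~\ref{balanced} and our treatment of $4\mid\ell$, including the reflection $x\mapsto mn/2-x$, are essentially Lemma~3.2 and Theorem~3.5 of~\cite{BMT}; we include their proofs.

Section~\ref{basics} proves necessity and sets up the method. Even lengths are handled in Section~\ref{even}. Section~\ref{odd} divides the odd lengths into two theorems, proved in Sections~\ref{odd1} and~\ref{odd2}, and Section~\ref{conclusion} records a consequence for difference families.

\section{Basics}\label{basics}

Throughout, $m,\ell\geq3$ and $2\ell\mid(m-1)n$, and we set
\[
v=mn,\qquad q=\frac{(m-1)n}{2\ell},\qquad D=\{x\in\Z : 0<x<v/2,\ m\nmid x\}.
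\]
If $v$ is even, then so is $n$, and $m\mid v/2$. Hence $D$ and $-D$ partition $\Z_v\setminus m\Z_v$, and $|D|=q\ell$. Each edge has the form $\{y,y+x\}$ for a unique $x\in D$, called its \emph{difference}.

Intervals $[a,b]$ consist of integers. For sets of integers, $X>Y$ means that every element of $X$ exceeds every element of $Y$; we then say that $X$ lies \emph{above} $Y$, and $Y$ \emph{below} $X$.

\subsection{Necessary conditions}

The necessity of \eqref{star} is a special case of a theorem in~\cite{MPP} (see also~\cite{BR}). We give a direct parity argument.

\begin{prop}\label{nec}
If $\Kmn$ has a cyclic $\ell$-cycle system, then \eqref{star} holds and $(m,\ell)\neq(3,3)$.
\end{prop}

\begin{proof}
Let $C$ be a cycle of the system, let $s$ be the order of its stabilizer, and let $D_C$ be the set of differences of its edges. No nonzero translation fixes an edge, and a translation taking one edge of $C$ to another fixes $C$. So each element of $D_C$ occurs on exactly $s$ edges of $C$, and $|D_C|=\ell/s$. As $C$ runs over orbit representatives, the sets $D_C$ partition $D$.

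Suppose that $n\equiv2$ and $m\equiv2,3\pmod4$. The number of odd elements of $D$ is $\lfloor m/2\rfloor n/2$, which is odd. Since $v$ is even, every cycle has an even number of edges of odd difference. Thus $D_C$ has an even number of odd elements when $s$ is odd, and some cycle must have $s$ even. It follows that $\ell$ is even, so $m\equiv3$ and $\ell\equiv v\equiv2\pmod4$.

When $s$ is even, translation by $v/2$ rotates $C$ through half a turn. Each half of $C$ joins vertices of opposite parity, so it has an odd number of edges of odd difference. Hence $D_C$ has an odd number of odd elements, and its size $\ell/s$ is odd. When $s$ is odd, both of these numbers are even. So every $D_C$ has an even number of even elements. But $D$ has $(m-1)n/4$ even elements, an odd number. This contradiction proves \eqref{star}.

Now suppose that $m=\ell=3$, so that $3\mid n$. A triangle with $s=3$ would be a coset of $n\Z_v$ and would lie inside one part, so all orbits are full. Each triangle can be traversed by three steps congruent to $1$ modulo $3$, with sum $0$ in $\Z_{3n}$. The orbit representatives use every such step exactly once. Thus $3n$ divides $1+4+\dots+(3n-2)=n(3n-1)/2$, that is, $6\mid3n-1$, which is impossible.
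\end{proof}

\emph{From now on we assume \eqref{star}.}

\subsection{Difference families}

For a cycle $C$ with vertices in $\Z_v$, let $\Delta C$ be the multiset of the elements $\pm(x-y)$, where $\{x,y\}$ runs over its edges. A set of $\ell$-cycles is an \emph{$(mn,n,\sC_\ell)$-difference family}, or DF, if their multisets $\Delta C$ together contain each element of $\Z_v\setminus m\Z_v$ once and nothing else. The translates of these cycles then cover each edge of $\Kmn$ once, and so form a cyclic system with full orbits.

Call a set $S$ of integers \emph{realizable} if $\Delta C=\pm S$ for some $|S|$-cycle $C$ in $\Z_v$. To obtain a DF it suffices to \emph{partition $D$ into realizable $\ell$-sets}, and before doing so we may replace any elements $x\in D$ by $v-x$.

\subsection{A zigzag construction}

For $X=\{x_1>x_2>\dots>x_r\}$, put $\sigma(X)=x_1-x_2+x_3-\cdots$, with $\sigma(\emptyset)=0$. We shall compute with the rule
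\begin{equation}\label{rule}
\sigma(X\cup Y)=\sigma(X)+(-1)^{|X|}\sigma(Y)\qquad\text{if }X>Y.
\end{equation}

An \emph{arm} is a path in $\Z$ which starts at $0$ and has all its other vertices strictly between $0$ and $v/2$. Take two arms, ending at $x$ and $y$, with at least two edges in total. The first arm and the negative of the second meet only at $0$, even modulo $v$. We can therefore \emph{close} them to a cycle of $\Z_v$ by adding the edge $\{x,-y\}$, which contributes $\pm(x+y)$.

\begin{lemma}\label{zigzag}
Let $S$ be the disjoint union of $X$, $Y$ and $\{z\}$, where $X,Y\subseteq D$ and $|S|\geq3$. If $\sigma(X)+\sigma(Y)\equiv\pm z\pmod v$, then $S$ is realizable.
\end{lemma}

\begin{proof}
In the sequence $0,\ x_1,\ x_1-x_2,\ \ldots,\ \sigma(X)$, each term after the second lies strictly between the preceding two. The sequence is therefore an arm, and its edge lengths are the elements of $X$. Do the same for $Y$ and close the two arms.
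\end{proof}

For pentagons the order of the differences is irrelevant, a standard remark in the theory of Heffter arrays (see~\cite{CPP}).

\begin{lemma}\label{five}
Let $S$ consist of five integers which are nonzero modulo $v$, no two being equal or opposite modulo $v$. If they can be signed so that their sum is $0$ modulo $v$, then $S$ is realizable.
\end{lemma}

\begin{proof}
The partial sums form a closed walk of length $5$. A repeated vertex would cut off a closed walk of length $1$ or $2$, which the hypotheses exclude.
\end{proof}

\subsection{The set of differences}

Suppose that $m$ is odd. The positive integers not divisible by $m$ split into pairs $P_1<P_2<\cdots$ of consecutive integers, which we call \emph{dominoes}. With $r=(m-1)/2$, we have $P_j=\{p_j,p_j+1\}$, where
\begin{equation}\label{pj}
p_j=2j-1+\left\lfloor\frac{j-1}{r}\right\rfloor=2j-2+\left\lceil\frac jr\right\rceil.
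\end{equation}
The dominoes in $[1,v-1]$ are $P_1,\ldots,P_{q\ell}$, and the map $x\mapsto v-x$ reverses their order.

Suppose instead that $m$ is even, so that $n$ is even too. Put
\[
u=v/4,\qquad L=D\cap[1,u-1],\qquad \ol W=\{2u-w : w\in W\}\quad\text{for }W\subseteq L.
\]
Since $m\mid2u$, we have $D=L\cup\ol L$ if $4\mid n$, and $D=L\cup\{u\}\cup\ol L$ otherwise. The reflection reverses the order of $W$, so
\begin{equation}\label{mirror}
\sigma(\ol W)=
\begin{cases}
\sigma(W)&\text{if $|W|$ is even},\\
2u-\sigma(W)&\text{if $|W|$ is odd}.
\end{cases}
\end{equation}

\section{Cycles of even length}\label{even}

\subsection{$m$ odd}

The \emph{width} of a pair $\{x,y\}$ is $|x-y|$.

\begin{lemma}\label{balanced}
Let $S$ be the union of pairs $Q_1<\dots<Q_t$, where $t\geq2$, and suppose that all elements of $S$, except possibly the largest, lie in $D$. If the widths can be signed so that their sum is $0$, then $S$ is realizable.
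\end{lemma}

\begin{proof}
Write $Q_t=\{b<z\}$. By hypothesis, the other pairs can be divided into two classes, with unions $X$ and $X'$, such that $z-b=\sigma(X)-\sigma(X')$. Apply Lemma~\ref{zigzag} with $Y=\{b\}\cup X'$.
\end{proof}

\begin{thm}\label{evenodd}
If $\ell$ is even and $m$ is odd, then an $(mn,n,\sC_\ell)$-DF exists.
\end{thm}

\begin{proof}
The set $D$ is the union of the first $q\ell/2$ dominoes. If $4\mid\ell$, then Lemma~\ref{balanced} applies to any $\ell/2$ of them, and we are done.

Let $\ell\equiv2\pmod4$. Starting from $P_1$, form $\lfloor q/2\rfloor$ runs of $\ell$ successive dominoes. Two successive dominoes differ by a translation by $g\in\{2,3\}$, so their union splits into two pairs of widths $(g,g)$, and also into two pairs of widths $(g-1,g+1)$. In each run, split the first two dominoes with widths $(2,2)$ or $(2,4)$, and the next two with widths $(1,3)$ or $(3,3)$. Matching first pair with first and second with second gives two $4$-sets, each made of two pairs whose widths differ by $1$. Give each $4$-set half of the other $\ell-4$ dominoes of the run. Since $(\ell-4)/2$ is odd, Lemma~\ref{balanced} applies to both resulting $\ell$-sets.

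If $q$ is odd, the last $\ell/2$ dominoes of $D$ remain. In this case $(m-1)n\equiv4\pmod8$, so $n$ is odd by \eqref{star}, and the last domino is $\{(v-3)/2,(v-1)/2\}$. Replace $(v-1)/2$ by $(v+1)/2$. The widths are now a single $2$ and a positive even number of $1$s, and Lemma~\ref{balanced} applies again.
\end{proof}

\begin{ex}
For $(m,n,\ell)=(3,12,6)$ the two sets are $\{2,4,7,10,13,14\}$ and $\{1,5,8,11,16,17\}$. They give the cycles
\[
(0,10,3,-11,-9,-13),\qquad(0,5,4,-13,-5,-16).
\]
\end{ex}

\subsection{$m$ even}

\begin{thm}\label{eveneven}
If $\ell$ and $m$ are even, then an $(mn,n,\sC_\ell)$-DF exists.
\end{thm}

\begin{proof}
Here $4\mid n$, so $m\mid u$ and $D=L\cup\ol L$. It suffices to partition $L$ into $q$ sets $Z$ of size $\ell/2$ such that each $Z\cup\ol Z$ is realizable.

If $4\mid\ell$, take any such partition and write $Z=\{x\}\cup W$, with $|W|$ odd. For $X=W$ and $Y=\ol W\cup\{x\}$, formulas \eqref{rule} and \eqref{mirror} give $\sigma(X)+\sigma(Y)=2u-x$.

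If $\ell\equiv2\pmod4$, let $x$ run over the $q$ smallest elements of $L$, so that $u-x$ runs over the $q$ largest. Distribute the other elements arbitrarily to obtain sets $Z=\{x,u-x\}\cup W$, with $|W|=\ell/2-2$ odd. For $X=\{u+x,u-x\}\cup W$ and $Y=\ol W\cup\{x\}$ we get $\sigma(X)+\sigma(Y)=2u+x\equiv-(2u-x)\pmod v$.

In both cases Lemma~\ref{zigzag} applies with $z=2u-x$.
\end{proof}

\section{Cycles of odd length}\label{odd}

For triangles we use the following part of the spectrum determined by Wang and Chang.

\begin{thm}[\cite{WC}]\label{triangles}
Suppose that $m\geq4$, that $6\mid(m-1)n$, and that \eqref{star} holds. Then an $(mn,n,\sC_3)$-DF exists.
\end{thm}

The remaining lengths are covered, under our standing assumptions, by the next two results.

\begin{thm}\label{oddodd}
If $\ell\geq5$ and $m$ are odd, then an $(mn,n,\sC_\ell)$-DF exists.
\end{thm}

\begin{thm}\label{oddeven}
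If $\ell\geq5$ is odd and $m$ is even, then an $(mn,n,\sC_\ell)$-DF exists.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity is Proposition~\ref{nec}. In every case it allows, one of Theorems~\ref{evenodd}, \ref{eveneven} and \ref{triangles}--\ref{oddeven} provides a DF, and hence a cyclic system with full orbits.
\end{proof}

In the next two sections we write
\[
\ell=2k+3\quad(k\geq1),\qquad f=\lfloor q/2\rfloor.
\]
In both we select $q$ triples of differences and add $k$ pairs to each.

\section{The proof of Theorem \ref{oddodd}}\label{odd1}

Let $m$ be odd. Consider a triple $(a,b,z)$ of distinct integers with $a<b$ in $D$. Its \emph{error} is $e=z-a-b$. We call the triple \emph{good} if $|e|\leq2$ and $e\equiv k\pmod2$; in that case $(k+e)/2$ and $(k-e)/2$ are nonnegative integers.

\begin{lemma}\label{complete}
Take a good triple $(a,b,z)$ and $k$ dominoes contained in $D\setminus\{a,b,z,v-z\}$. Their union is realizable if $k=1$, or if the dominoes can be divided into $(k+e)/2$ lying above $a$ and $(k-e)/2$ lying below $b$.
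\end{lemma}

\begin{proof}
If $k=1$, then $e=\pm1$ is cancelled by the domino, and Lemma~\ref{five} applies. Otherwise let $X$ consist of $a$ and the first class of dominoes, and let $Y$ consist of $b$ and the second class. By \eqref{rule},
\[
\sigma(X)+\sigma(Y)=\Big(a+\frac{k+e}2\Big)+\Big(b-\frac{k-e}2\Big)=z,
\]
and Lemma~\ref{zigzag} applies.
\end{proof}

The following observation supplies good triples wherever the multiples of $m$ happen to fall.

\begin{lemma}\label{additive}
Let $i,j\geq1$ and $s=p_i+p_j+1$. Then $P_{i+j-1}\subseteq[s-2,s]$ and $P_{i+j}\subseteq[s,s+2]$.
\end{lemma}

\begin{proof}
The first formula in \eqref{pj} gives $p_{i+j-1}-p_i-p_j\in\{-1,0\}$, and the second gives $p_{i+j}-p_i-p_j\in\{1,2\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{oddodd}]
\textbf{Step 1: the largest differences.} Put $K=q(k+1)$, so that $q\ell=2K+q$. The dominoes $P_1,\ldots,P_K$ lie in $D$, and $x\mapsto v-x$ takes $P_{K+j}$ to $P_{K+q+1-j}$ for $j\in[1,q]$. We choose $z_j\in P_{K+j}$ by prescribing its parity.
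\begin{itemize}
\item If $v$ is odd, take $z_j\equiv k+1\pmod2$ for all $j$.
\item If $v$ is even, then $4\mid q$ by \eqref{star}. Take $z_j$ even for $j\leq q/2$ and odd for $j>q/2$.
\end{itemize}
Either way $v-z_j$ and $z_{q+1-j}$ have opposite parity, so they are the two elements of their domino. We may therefore replace $D$ by
\[
P_1\cup\dots\cup P_K\cup\{z_1,\ldots,z_q\}.
\]
Note also that $z_{2t-1}\equiv z_{2t}\pmod2$ for $t\in[1,f]$.

\textbf{Step 2: two triples at a time.} For $t\in[1,f]$, apply Lemma~\ref{additive} with $i=f+t$ and $j=K-f+t$. Since $i+j=K+2t$, we have $z_{2t-1}\in[s-2,s]$ and $z_{2t}\in[s,s+2]$. The two ways of matching the elements of $P_i$ with those of $P_j$ give pairs with sums $(s,s)$ and $(s-1,s+1)$. Attach $z_{2t-1}$ to the first pair and $z_{2t}$ to the second. With either matching, the two errors have the same parity and lie in $[-2,2]$, and the first is at most $1$. Changing the matching changes this parity, so one of the matchings gives two good triples.

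As $K\geq4f$, the dominoes used here are all different. Those still unused are $P_1,\ldots,P_f$ and the \emph{middle} dominoes $P_{2f+1},\ldots,P_{K-f}$. Each middle domino lies between $a$ and $b$ for every one of our $2f$ triples $(a,b,z)$.

\textbf{Step 3: one more cycle when $q$ is odd.} Suppose that $q=2f+1$, so that $v$ is odd. Put
\[
i=\lceil(K+q)/2\rceil=f(k+2)+\lceil k/2\rceil+1.
\]
Then $P_i=\{a<b\}$ is a middle domino, with $fk+\lceil k/2\rceil$ middle dominoes below it and $f(k-1)+\lfloor k/2\rfloor$ above it. The error $e$ of $(a,b,z_q)$ has the parity of $k$, by Step~1. Moreover, $z_q\in P_{2i-1}$ if $k$ is odd and $z_q\in P_{2i}$ if $k$ is even. Lemma~\ref{additive} with $j=i$ gives $e=-1$ in the first case and $e\in\{0,2\}$ in the second. So there are enough middle dominoes on each side of $P_i$ to complete this triple by Lemma~\ref{complete}, unless $f=0$ and $e=2$.

In that case $K=k+1$ and $i=k/2+1\geq2$. The set $Y=(P_2\cup\dots\cup P_K)\setminus\{a\}$ gives an arm ending at $\sigma(Y)=k/2+b-(k/2-1)=b+1$. Close it with the arm $0,\,a,\,a-1,\,a+1$, whose edge lengths are $a,1,2$. The closing edge has length $a+b+2=z_q$, as required.

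\textbf{Step 4: completing the other triples.} Whatever the parity of $q$, there remain $P_1,\ldots,P_f$ and $(2k-1)f$ middle dominoes. For $t\in[1,f]$, give $P_t$ and $k-1$ middle dominoes to the triple containing $z_{2t-1}$, and give $k$ middle dominoes to the triple containing $z_{2t}$. If $k=1$, Lemma~\ref{complete} applies at once. If $k\geq2$, the first triple has $e\leq1<k$, so $P_t$ can serve as one of its $(k-e)/2$ dominoes below $b$. A middle domino can serve in either class, so Lemma~\ref{complete} applies to all $2f$ sets.
\end{proof}

\begin{ex}
For $m=n=\ell=7$ we have $q=3$ and $K=9$. The triples are $(3,20,23)$, $(4,19,25)$ and $(12,13,27)$. Adding $P_1\cup P_3$, $P_4\cup P_5$ and $P_7\cup P_8$, respectively, we obtain
\begin{gather*}
(0,6,1,4,-19,-18,-20),\qquad(0,11,1,10,2,6,-19),\\
(0,18,1,17,2,14,-13).
\end{gather*}
\end{ex}

\section{The proof of Theorem \ref{oddeven}}\label{odd2}

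Let $m$ be even. By \eqref{star}, the integer $u=mn/4$ is even. Also, $q$ is odd exactly when $n\equiv2\pmod4$, and then $4\mid m$ and $u,u/2\in D$. We first choose some small odd differences whose doubles are also differences.

\begin{lemma}\label{A}
There is a set $A$ of $f$ odd positive integers such that every $x\in A$ satisfies $x<u/2$, $x\leq f+q$ and $m\nmid2x$, and such that $u/4\notin A$ if $q$ is odd.
\end{lemma}

\begin{proof}
We have $q\leq(m-1)n/10<u/2$. If $4\mid m$, take $f$ of the $\lceil q/2\rceil$ odd numbers in $[1,q]$, avoiding $u/4$ if $q$ is odd.

If $m\equiv2\pmod4$, then $q=2f$. Take the $f$ smallest odd positive integers not divisible by $m/2$, and let $t$ be the largest of them. Fewer than $t/m+1/2$ of the $(t+1)/2$ odd numbers in $[1,t]$ are divisible by $m/2$. Hence $f>t/2-t/m$, that is, $t<qm/(m-2)$. Since $m\geq6$, this gives $t<3q/2=f+q$. It also gives $t<u/2$, because $q\leq(m-1)n/10\leq(m-2)n/8$.
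\end{proof}

\begin{proof}[Proof of Theorem~\ref{oddeven}]
For $x\in A$, the numbers $x<u/2$ and $u-x>u/2$ are odd, while $2x$ is even. So the sets $Z_x=\{x,2x,u-x\}$ are disjoint $3$-subsets of $L$. Split $Z_x\cup\ol{Z_x}$ into the triples
\[
\begin{array}{lll}
S_x=\{x,\,2u-x,\,2x\},&T_x=\{u-x,\,u+x,\,2u-2x\}&\text{if $k$ is odd},\\[2pt]
S_x=\{x,\,2u-x,\,2u-2x\},&T_x=\{u-x,\,u+x,\,2x\}&\text{if $k$ is even}.
\end{array}
\]
If $q$ is odd, take also $S_{u/2}=\{u/2,3u/2,u\}$, which is disjoint from the others because $u/4\notin A$. We now have $q$ disjoint triples, and the rest of $D$ is $R\cup\ol R$ for a set $R\subseteq L$ of size $kq$.

Partition $R$ into $k$-sets $W$, one for each triple, giving the $k\lceil q/2\rceil$ largest elements to the triples $S_x$. We claim that, if $k\geq2$, the set $W$ given to $T_x$ lies below $u-x$. Indeed, let $t=\max A$. The interval $[u-t,u-1]$ contains the $f$ numbers $u-x$ with $x\in A$, so it contains at most $t-f\leq q\leq k\lceil q/2\rceil$ elements of $R$. All of these went to the triples $S_x$, which proves the claim.

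Adjoin $W\cup\ol W$ to each triple. This partitions $D$ into $\ell$-sets, and we realize them by Lemma~\ref{zigzag} with the following choices.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c}
\hline
k&\text{triple}&X&Y&\sigma(X)+\sigma(Y)\\
\hline\hline
\text{odd}&S_x&W&\ol W\cup\{2x,x\}&2u-x\\
\text{odd},\ \geq3&T_x&\{u+x,u-x\}\cup W&\ol W&2u+2x\\
\text{even}&S_x&\{2u-2x\}\cup W&\ol W\cup\{x\}&2u-x\\
\text{even}&T_x&\{u-x\}\cup W&\ol W\cup\{2x\}&u+x\\
\hline
\end{array}
\]
In each union the first set lies above the second, so the last column follows from \eqref{rule} and \eqref{mirror}. Up to sign modulo $v=4u$, its entry is the one element of the triple outside $X\cup Y$, as the lemma requires.

There remains $T_x$ when $k=1$. Here $W=\{w\}$, and Lemma~\ref{five} applies because
\[
(u+x)-(u-x)+(2u-2x)+w+(2u-w)=v.\qedhere
\]
\end{proof}

\begin{ex}
For $(m,n,\ell)=(4,14,7)$ we have $u=14$ and $q=3$. With $A=\{1\}$, the triples are $T_1=\{13,15,2\}$, $S_1=\{1,27,26\}$ and $S_7=\{7,21,14\}$. Taking $W=\{3,5\}$, $\{6,9\}$ and $\{10,11\}$, respectively, we obtain
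\begin{gather*}
(0,13,8,11,-4,-2,-25),\qquad(0,26,17,23,-4,-3,-22),\\
(0,14,3,13,-8,-1,-18).
\end{gather*}
\end{ex}

\section{Concluding remarks}\label{conclusion}

The blow-up construction of~\cite{BMT} creates short orbits whenever it lengthens the cycles, so the systems obtained there need not come from difference families. All of ours do. The proof therefore also determines when such families exist.

\begin{cor}
For arbitrary integers $m,\ell\geq3$ and $n\geq1$, an $(mn,n,\sC_\ell)$-DF exists if and only if $2\ell\mid(m-1)n$, condition \eqref{star} holds, and $(m,\ell)\neq(3,3)$.
\end{cor}

\begin{proof}
Each cycle accounts for $2\ell$ of the $(m-1)n$ elements of $\Z_{mn}\setminus m\Z_{mn}$, so the divisibility is necessary. The rest was shown in the proof of Theorem~\ref{main}.
\end{proof}

\end{document}
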